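# A crystalline measure that is not a Fourier quasicrystal, from Poisson's formula and Liouville's constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favorov proved that there is a crystalline measure on $\mathbb R$ that is not a Fourier quasicrystal. We give a short proof with an explicit example whose masses are all $\pm1$ and whose spectrum is the union of two arithmetic progressions. The proof uses two telescoping sums, the Poisson summation formula, and the decimal expansion of Liouville's constant.

## 1. Introduction

### Definitions

A *measure* is a complex Radon measure on $\mathbb R$. It is *tempered* if it agrees on $C_c^\infty(\mathbb R)$ with a tempered distribution, with which it is then identified. We put $\hat\varphi(x)=\int\varphi(t)e^{-2\pi ixt}\,dt$ and $\langle\hat\mu,\varphi\rangle=\langle\mu,\hat\varphi\rangle$.

A tempered measure $\mu$ is *crystalline* if both $\mu$ and $\hat\mu$ are measures with locally finite support. It is a *Fourier quasicrystal* if, in addition, the variations $|\mu|$ and $|\hat\mu|$ are tempered. These are the definitions of [2] and [4].

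For a locally finite set $E$, write $\delta_E=\sum_{x\in E}\delta_x$. The Poisson summation formula states that $\widehat{\delta_{a\mathbb Z}}=a^{-1}\delta_{a^{-1}\mathbb Z}$ for $a>0$.

### The result

**Theorem.** *Let $\alpha>0$ be irrational, let $B=\alpha^{-1}(\mathbb Z+\tfrac12)$, and put*

$$
\mu=\sum_{j,k\ge0}(-1)^k\,\delta_{j+k\alpha}\;-\;\sum_{j,k<0}(-1)^k\,\delta_{j+k\alpha},
\tag{1}
$$

*where $j,k$ are integers. Then $\mu$ is crystalline, $|\mu|$ is tempered, and $\hat\mu$ is the measure*

$$
\hat\mu=\sum_{m\in\mathbb Z}\frac{\delta_m}{1+e^{-2\pi i\alpha m}}\;+\;\frac1\alpha\sum_{b\in B}\frac{\delta_b}{1-e^{-2\pi ib}}.
\tag{2}
$$

*If $\alpha=\sum_{l\ge1}10^{-l!}$, then $|\hat\mu|$ is not tempered. Hence $\mu$ is a crystalline measure that is not a Fourier quasicrystal.*

### Previous work

The existence of a crystalline measure that is not a Fourier quasicrystal is due to Favorov [2]. His proof starts from a lemma of Kolountzakis [3] and Meyer [5], which supplies periodic measures with large gaps in both support and spectrum. He sums an infinite series of amplified differences of their translates and estimates its convergence. He chooses the translations inductively, by a counting argument, to keep the terms from interfering. Two further lemmas on convolutions show that the variation of the sum is not tempered.

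Mazáč, Richard and Strungaru [4] modified this construction, using periodic Fourier eigenmeasures, to obtain two examples with additional properties. One is a Fourier eigenmeasure that is not translation bounded even as a distribution. The other is a translation-bounded measure whose transform has non-tempered variation, which answers a question of Boyvalenkov and Favorov [1]. The constructions in [2] and [4] are the only earlier proofs of Favorov's theorem that I know.

The closest precedent for (1) and (2) is due to Tselishchev [6], in work on a tiling problem. He considers the counting measure of $\Lambda\cup(-\Lambda)$, where $\Lambda$ is a translate of $\{n_1+n_2\sqrt2+n_3\sqrt3:n_i\in\mathbb Z_{\ge0}\}$. By contour integration and a Diophantine estimate, he shows that its transform is carried by three arithmetic progressions, with products of sines in the denominators of the coefficients. That transform contains a term $\delta_0''$, so the measure is not crystalline. He remarks that there are versions with signs for an even number of generators. He also remarks that for other generators the coefficients may grow rapidly, a case he explicitly leaves untreated.

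The use of Liouville numbers to produce small denominators is classical.

### What is new

The contribution is the example (1) and the proof in Section 2. The measure satisfies two difference equations, and the factor $(-1)^k$ ensures that their symbols have no common zero. We can therefore find $\hat\mu$ by division. This works for every irrational $\alpha$ and produces no derivative of a Dirac mass.

The proof needs no measures with gaps, no infinite superposition of crystalline measures, no inductive choices, and no complex analysis. It uses no result from the papers cited above.

## 2. Proof of the theorem

**Step 1: $\mu$ has locally finite support and $|\mu|$ is tempered.** Every term of (1) satisfies $|j+k\alpha|=|j|+|k|\alpha$. Hence at most $2(R+1)(R/\alpha+1)$ terms lie in $[-R,R]$. The masses are $\pm1$, so both $\mu$ and $|\mu|$ are tempered.

**Step 2: the Fourier transform.** Let $T_a$ denote translation by $a$, so that $T_a\delta_x=\delta_{x+a}$. Telescoping (1) in $j$ and in $k$, respectively, gives

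$$
\mu-T_1\mu=\sum_{k\in\mathbb Z}(-1)^k\delta_{k\alpha},
\qquad
\mu+T_\alpha\mu=\sum_{j\in\mathbb Z}\delta_j .
$$

In each identity, the first sum in (1) contributes the terms with nonnegative index, and the second contributes those with negative index. All the sums are locally finite, so the cancellation is legitimate.

The right-hand sides are $2\delta_{2\alpha\mathbb Z}-\delta_{\alpha\mathbb Z}$ and $\delta_{\mathbb Z}$. Taking Fourier transforms and using Poisson's formula, we get

$$
(1-e^{-2\pi ix})\,\hat\mu=\alpha^{-1}\delta_B,
\qquad
(1+e^{-2\pi i\alpha x})\,\hat\mu=\delta_{\mathbb Z}.
$$

The first multiplier is smooth and vanishes only on $\mathbb Z$. Dividing by it proves (2) on the open set $\mathbb R\setminus\mathbb Z$. The second vanishes only on $B$, and dividing by it proves (2) on $\mathbb R\setminus B$.

Since $\alpha$ is irrational, $\mathbb Z\cap B=\varnothing$, so these two open sets cover $\mathbb R$. Distributions that agree locally are equal, so (2) holds on all of $C_c^\infty(\mathbb R)$. The set $\mathbb Z\cup B$ is locally finite, and therefore $\mu$ is crystalline.

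**Step 3: large masses.** Let $\alpha=\sum_{l\ge1}10^{-l!}$. It is irrational because its decimal expansion is not eventually periodic. For $n\ge1$ and $q=10^{n!}$ we have

$$
q\alpha=p+r,\qquad 0<r<2q^{-n},
$$

where the integer $p=\sum_{l\le n}10^{n!-l!}$ ends in the digit $1$ and so is odd. By (2), the mass of $|\hat\mu|$ at the integer $m_n=q/2$ is

$$
|\hat\mu|(\{m_n\})
=\frac1{|1+e^{-\pi i(p+r)}|}
=\frac1{|1-e^{-\pi ir}|}
\ge\frac1{\pi r}
>\frac{m_n^{\,n}}{2\pi}.
\tag{3}
$$

Suppose that $|\hat\mu|$ were tempered. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi\ge0$ and $\chi(0)=1$. Each Schwartz seminorm of $\chi(\cdot-m)$ grows at most polynomially in $m$, so there would be constants $C,N$ with

$$
|\hat\mu|(\{m\})\le\langle|\hat\mu|,\chi(\cdot-m)\rangle\le Cm^N\qquad(m\ge1).
$$

This contradicts (3) for large $n$. $\blacksquare$

## 3. Complements

The proof of Favorov's theorem is now complete. His argument also yields a crystalline measure whose convolution with some Schwartz function is unbounded. An example with a compactly supported test function was given in [4]. The measure (1) has this property too.

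**Corollary.** *For $\alpha=\sum_{l\ge1}10^{-l!}$ there is $\varphi\in C_c^\infty(\mathbb R)$ such that $\mu*\varphi$ is unbounded. In particular, $\mu$ is not an almost periodic distribution.*

*Proof.* Put $a_n=|\hat\mu|(\{m_n\})$. Choose $\psi\in C_c^\infty(\mathbb R)$ with $\hat\psi\ge0$ and $\hat\psi(0)=1$, for instance the convolution square of a real even bump function of integral $1$. Set

$$
\varphi(t)=\psi(t)\sum_{n\ge1}a_n^{-1/2}e^{2\pi im_nt}.
$$

By (3), the series and all its termwise derivatives converge uniformly, so $\varphi\in C_c^\infty(\mathbb R)$. Since $\hat\psi\ge0$, we have $\hat\varphi(m_n)\ge a_n^{-1/2}$.

Let $g=\mu*\varphi$. Then $\hat g=\hat\varphi\,\hat\mu$ has an isolated atom at $m_n$ of modulus at least $a_n^{1/2}$. With $\chi$ as in Step 3, put $\chi_n(x)=\chi((x-m_n)/\varepsilon_n)$, where $\varepsilon_n>0$ is so small that the support of $\chi_n$ meets $\mathbb Z\cup B$ only at $m_n$. If $g$ were bounded, then

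$$
a_n^{1/2}\le|\langle\hat g,\chi_n\rangle|
=|\langle g,\hat\chi_n\rangle|
\le\|g\|_\infty\|\hat\chi_n\|_1
=\|g\|_\infty\|\hat\chi\|_1
$$

for all $n$. This is impossible because $a_n\to\infty$. $\blacksquare$

**Remarks.**

1. *Either variation, or both, can fail to be tempered.* Let $\mu$ be the example above, and note that $\hat{\hat\mu}$ is the reflection of $\mu$. The crystalline measure $\hat\mu$ has non-tempered variation, while its transform has tempered variation. For $\nu=\mu+\hat\mu$, both $\nu$ and $\hat\nu$ have a mass of modulus at least $a_n-1$ at $m_n$. So neither $|\nu|$ nor $|\hat\nu|$ is tempered.

2. *Two progressions are the minimum.* A tempered measure carried by a single arithmetic progression has tempered variation. Indeed, testing it against translates of a narrow bump function bounds its masses polynomially.

3. *The masses can grow arbitrarily fast.* Take $\alpha=\sum_l10^{-d_l}$, where $d_1<d_2<\cdots$ are positive integers with $d_{n+1}-d_n\to\infty$. Step 3 shows that the mass of $|\hat\mu|$ at $10^{d_n}/2$ exceeds $10^{d_{n+1}-d_n}/(2\pi)$. Given any $F:\mathbb N\to(0,\infty)$, we can therefore arrange that $|\hat\mu|(\{m\})>F(m)$ for infinitely many $m$.
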